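# Cultural transmission and the monocultural phase in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional Axelrod model with $F$ features and $q\ge3$ traits has a monocultural phase. If $F$ is large and $q\le F/(\log F)^{500}$, the normalized Lyapunov potential decays to zero at the exact order $t^{-1/2}$, and any two agents share the same culture with probability tending to one. Such convergence was previously proved only for $q=2$. Since the system is known to freeze in a polarized state for $q\ge1.77F$, this establishes the order-disorder transition seen in simulations and places it at $q\simeq F$ up to a power of $\log F$.

## 1 Introduction

A central question for models of social influence is whether imitation between neighbors leads to consensus or leaves the population divided. In the model of Axelrod (1997), an agent carries $F$ cultural *features*, each taking one of $q$ *traits*, and neighbors imitate each other at a rate proportional to their similarity. Two neighbors with nothing in common are separated by a *barrier*, across which there is no imitation. The fate of the population depends on whether these barriers survive.

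Castellano, Marsili and Vespignani (2000) found numerically that increasing $q$ takes the model from a monocultural to a polarized phase. The one-dimensional transition was studied by Vilone, Vespignani and Castellano (2002) and by Klemm, Eguíluz, Toral and San Miguel (2002). The latter authors showed that the number of disagreements between neighbors is a Lyapunov potential, minimized by the monocultural states. Their simulations indicate a threshold $q_c\simeq F$, below which the normalized potential decays like $t^{-1/2}$. Monotonicity does not explain this decay, because the potential is equally monotone in the polarized phase.

Rigorous results mostly concern the polarized side. Extending Lanchier (2012), Lanchier and Scarlatos (2013) proved that the infinite chain freezes without reaching consensus if $F\le c_*q$, where $c_*=e^{-c_*}\approx0.567$, and also if $F=2$, $q=3$. Lanchier and Moisson (2016) treated two features with unequal numbers of traits. On the monocultural side, Lanchier (2012) settled $F=q=2$. Lanchier and Schweinsberg (2012) settled $q=2$ for all $F\ge2$, and conjectured convergence whenever $q<F$. To our knowledge, no case of this conjecture with $q\ge3$ has been proved; see Boudourides (2026) for a recent account of the literature.

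The proof for two traits rests on a conserved parity, which is lost when $q\ge3$. Moreover, the initial state contains arbitrarily long runs of barriers, and the dynamics creates new ones.

In this paper we prove the conjecture for large $F$ and $q\le F/(\log F)^{500}$. In particular, for every fixed $q$ it holds for all but finitely many $F$. The idea is that a region can come to rest only if all $F$ features have the same number of disagreements in it. As this number falls, it sometimes drops by two, so a feature skips any prescribed value with probability of order $1/q$. When $F\gg q$, some feature almost always skips it. The difficulty is that disagreements also enter the region from outside, at rates that depend on all the other features.

Section 2 defines the model. Section 3 states the result and introduces the tools. Section 4 constructs several potentials that are monotone on average. Section 5 shows how barriers dissolve from one length scale to the next, and Section 6 combines all scales. Section 7 discusses what remains open.

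## 2 Axelrod model

The agents occupy the half-integers, so that the bonds between them are labelled by the integers. All initial traits are independent and uniform on $\{1,\dots,q\}$. Each bond is selected at the times of an independent Poisson process of rate one, and the following steps are performed:

1. Count the *overlap* $l$, the number of features on which the two agents agree.
2. If $0<l<F$, let the agents interact with probability $l/F$.
3. In an interaction, one agent, chosen by a fair coin, adopts the other's trait in a feature chosen uniformly among those on which they differ.

A barrier is a bond with $l=0$. The expected normalized Lyapunov potential is
$$\rho(t)=1-\mathbb E[l]/F .$$
It equals the probability that two neighbors differ in a given feature at time $t$. The system *clusters* if any two given agents have the same culture with probability tending to one. This is equivalent to $\rho(t)\to0$.

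## 3 A one-dimensional world

Our result is the following.

**Theorem.** *There is an $F_0$ such that, if $F\ge F_0$ and $3\le q\le F/(\log F)^{500}$, then*
$$F^{-11}\,t^{-1/2}\le\rho(t)\le F^{11}\,t^{-1/2}\qquad(t\ge1).\tag{1}$$
*The system clusters, and almost surely every agent changes every feature infinitely often. On an open chain of $N$ agents, the expected number of barriers in the absorbing state is $O(N^{2/3})$ as $N\to\infty$.*

From now on these hypotheses are in force, $F$ is sufficiently large, and $C$ denotes absolute constants.

**Particles.** Following Lanchier and Schweinsberg (2012), put a particle of *level* $f$ on each bond whose agents differ in feature $f$. On a bond with $k$ particles, each jumps at rate $1/k-1/F$, left or right with equal probability. Particles on barriers are frozen. The others are *active*. Their rate lies in $[F^{-2},1]$, and is at least $1/2$ for a particle alone on its bond.

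When a particle lands on another of its level, they annihilate with probability
$$\alpha=1/(q-1)\le1/2$$
and coalesce otherwise, independently of the past of the particles (Lanchier and Scarlatos, 2013, Lemma 3). Indeed, given that past, the trait differences modulo $q$ carried by the particles are independent and uniform on the nonzero values, and a collision adds two of them. Initially, particles are present independently with probability $1-1/q$.

All martingales below refer to the history of the particles. The density of each level is $\rho(t)$. It is non-increasing, because the system is translation invariant and no particle is created.

**Markers.** A *marker* of level $f$ is placed on a bond, and from then on follows any particle of level $f$ that jumps from the bond where it stands. Markers take fair steps at rate at most one. Within a level they keep their order and stay together once they meet. If all particles are marked at some time, then every later particle carries a marker. We also have:

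> **(M)** The number of particles of a level lying strictly between two of its markers never increases, and it falls at each collision strictly between them.

This holds because a particle could enter only from the bond of a marker, which would move with it.

Two markers placed on adjacent bonds enclose the agents who inherit a trait from one ancestor. We call this interval $D=(x,x')$ a *lineage*. It has no particle strictly inside, and it dies when its length $x'-x$ reaches zero. The length is a martingale, as in the voter model and in Lanchier and Scarlatos (2013). We need a version of this fact for pairs.

> **(P)** Let $D=(x,x')$ and $D'=(y,y')$ be living lineages of one level, with $x'<y$, and let $c$ count the particles of that level in $[x',y]$. Let $w,w'\ge0$ be convex in each endpoint and vanish on dead lineages. Let $p\ge0$ satisfy $(1-\alpha)p(c-1)+\alpha p(c-2)\ge p(c)$ for $c\ge2$. Then a jump of any given particle does not decrease $w(D)w'(D')p(c)$ on average. The average is unchanged if $w,w'$ are the lengths and $p$ satisfies the relation with equality.

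To see this, note that at most one of the four endpoints moves. Unless a lineage dies, $c$ changes only by a collision of two counted particles. Now average over the outcome of the collision, and then over the direction.

For $n\ge1$, define $p_n(c)=1$ for $c<n$, $p_n(n)=0$, and $p_n(c)=(1-\alpha)p_n(c-1)+\alpha p_n(c-2)$ for $c>n$. This is the probability that successive collisions, starting from $c$ particles, never leave exactly $n$. It satisfies the inequality in (P). Since $p_n(n+1)=\alpha$ and $p_n(n+2)=\alpha(1-\alpha)$,
$$\alpha/2\le p_n(c)\le\alpha\qquad(c>n).\tag{2}$$

**Boxes.** Let $H$ and $\Lambda_0$ be the smallest powers of two that are at least $(\log F)^3$ and $F^{10}$, respectively. The upper bound on $q$ gives
$$\alpha F\ge H^{155}.\tag{3}$$
Set
$$R=H^{11},\qquad \Lambda_k=\Lambda_0R^k,\qquad T_k=\Lambda_k^2/H^8\quad(k\ge0),\qquad T_{-1}=0 .$$
A *box* of scale $k$ is an interval of bonds $B=[i\Lambda_k,(i+1)\Lambda_k)$. When one box is under discussion, we write $\Lambda,T,T'$ for $\Lambda_k,T_k,T_{k-1}$, and $B^j$ for $B$ enlarged by $j\Lambda$ on each side. The *window* of the box is $B^4\times[T',2T]$.

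At time $T'$, place markers of every level on all bonds of $B^3$, including both endpoints. Let $\mu^f$ be the set of their current positions in level $f$. Those placed at multiples of $L=\Lambda/H^3$ are the *reference markers*.

Every construction attached to the box is stopped at time $2T$, or earlier if a reference marker has been displaced by $L/100$. Until then, $\mu^f$ has diameter less than $8\Lambda$ and contains every particle of level $f$ within distance $\Lambda/2$ of $B^2$. By order preservation, markers placed later in $B^2$ stay in $B^3$.

**Rare events.** Different boxes are not independent, so we control their exceptional events with supermartingales.

A *witness* for a box is a nonnegative supermartingale $Z$ of finite variation, with $\mathbb EZ_0\le1$, that jumps only when a particle jumps from within the window. We require $Z_0$ to be deterministic if $k\ge1$, and to depend only on the initial particles in $B^4$ if $k=0$. A process started at a stopping time from a value at most one is made into a witness by setting it equal to one before that time and adding the difference afterwards.

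An event is *rare* if some witness reaches $e^H$ on it. In the course of the proof we name at most $F^3$ rare events for each box. The box is *regular* if none of them occurs. A construction that requires some property of the current configuration is not started when that property fails.

**Lemma 1.** *If $n$ boxes have disjoint windows, they are all irregular with probability at most $e^{-nH/2}$.*

**Proof:** Average the witnesses of each box, and stop the average when it reaches $e^{H/2}$. It does so whenever the box is irregular, since $F^3\le e^{H/2}$. By integration by parts, a product of nonnegative finite-variation supermartingales without common jumps is a supermartingale. The initial values are independent, so the product has mean at most one. Markov's inequality gives the claim. **End of proof.**

The first rare events are the displacements of a reference marker $X$ by $L/100$. With $\theta=\sqrt{H/T}$, the witnesses are $\exp(\pm\theta(X_t-X_{T'})-\theta^2(t-T'))$. Since $L=H\sqrt T$, such a displacement makes one of the exponents at least $H^{3/2}/100-2H\ge H$.

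## 4 Lyapunov potentials

We first show that active particles are usually far apart, however many frozen particles the box contains. The method refines the familiar quadratic potential for voter models, which Boudourides (2026) uses to bound absorption times in the Axelrod model.

Call level $f$ *$\lambda$-crowded* if it has an active particle in $B^2$ within distance $\lambda$ of another point of $\mu^f$. Put
$$d=\Lambda/H^{10},\qquad \ell=\Lambda/H^{36},\qquad a=\Lambda/H^{68}.$$

**Lemma 2.** *In a regular box, after removing from $[T',2T]$ a set of times of measure at most $CH\Lambda^2/F$, the following hold.*

*(a) For $\lambda\in\{\ell,4d\}$, each level is $\lambda$-crowded for a total time at most $CH\lambda\Lambda$.*

*(b) Any two levels spend a total time at most $CHa\Lambda^2/\ell$ with neither being $\ell$-crowded, while they have active particles in $B^2$ within distance $4a$ of each other.*

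**Proof:** Let $\Phi$ be a function of the markers whose jumps are at most $1/\theta$ in size. Let $M$ be its martingale part and $\langle M\rangle$ its predictable quadratic variation. Since $e^x\le1+x+x^2$ for $|x|\le1$, the process $\exp(\theta M-\theta^2\langle M\rangle)$ is a witness. Thus, outside a rare event,
$$M\le\theta\langle M\rangle+H/\theta.\tag{4}$$

Call a point of $\mu^f$ *isolated* if no other point of $\mu^f$ is within distance $\lambda$. Let $A^f_\lambda$ be the time integral of the total jump rate of the points that are not isolated.

Define $h(n)=\sum_{i=1}^n(\lambda+1-i)_+$, and let $\Phi$ be the sum of $h$ over the distances between consecutive points of $\mu^f$. Then $0\le\Phi\le8\lambda\Lambda$. The second difference of $h$ is $-1$ for $1\le n\le\lambda$ and zero beyond. Hence the jump of an isolated point leaves $\Phi$ unchanged. Any other jump changes it by at most $\lambda$ and lowers it by at least $1/2$ on average. With $\theta=1/(4\lambda^2)$, inequality (4) gives
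$$\tfrac12A^f_\lambda\le8\lambda\Lambda+\tfrac14A^f_\lambda+4H\lambda^2,\qquad\text{so}\qquad A^f_\lambda\le CH\lambda\Lambda\quad(\lambda\le8\Lambda).\tag{5}$$
The case $\lambda=8\Lambda$ bounds the integrated rate of all of $\mu^f$ by $CH\Lambda^2$.

For $f\ne g$, $b\ge0$ and $\lambda\le\Lambda$, let $A^{fg}_{\lambda,b}$ be the integrated rate of those isolated points of $\mu^f$ that lie within distance $b$ of an isolated point of $\mu^g$. Now take
$$\Phi=\sum_{|e|\le b}\#\{\text{intervals of at most $\lambda$ bonds meeting both $\mu^f$ and $\mu^g+e$}\}.$$
We have $0\le\Phi\le C(2b+1)\lambda\Lambda$, and the jumps of $\Phi$ are at most $(2b+1)\lambda$.

Fix $e$ and $x\in\mu^f$. A step to the right gains only intervals of the form $[x+1,z]$. For each of these, the step to the left loses $[x,z]$, unless that interval has $\lambda+1$ bonds. The mirror statement also holds, so the two increments sum to at most $2$. The same is true for a point of $\mu^g$. If $x$ is an isolated point of both $\mu^f$ and $\mu^g+e$, each step gains nothing and loses $\lambda$ intervals. Therefore
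$$\lambda A^{fg}_{\lambda,b}\le\Phi_{T'}+M+C(2b+1)H\Lambda^2 .$$
Using (4) with $1/\theta=(2b+1)\lambda\Lambda$, we obtain
$$A^{fg}_{\lambda,b}\le CH(2b+1)\Lambda^2/\lambda.\tag{6}$$

If two active particles share a bond of $B^2$, then either one of them is not isolated or they contribute to $A^{fg}_{\lambda,0}$. Their rates are at least $F^{-2}$. Taking $\lambda=\lceil\sqrt\Lambda\,\rceil$ and summing (5) and (6) over levels, we find that such times have measure at most $CF^4H\Lambda^{3/2}\le CH\Lambda^2/F$. At all other times, the active particles in $B^2$ have rate at least $1/2$. Then (a) and (b) follow from (5) and (6). **End of proof.**

A second potential shows that no level becomes empty over a long stretch.

**Lemma 3.** *Let $B$ be regular. If its scale is positive, suppose that at time $T'$ every level has a particle in each of the $H^3$ cells of length $L$ that partition $B$. Then, throughout $[T',2T]$, every level has a particle in each of the $H$ equal parts of $B$.*

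**Proof:** At scale zero the supposition fails with probability at most $FH^3q^{-L}\le e^{-H}$. We name this failure as a rare event, with $e^H$ times its indicator as witness.

Fix a level and five consecutive cells. Start lineages at time $T'$ from the agents of the second and fourth cells, and sum over pairs with one lineage from each:
$$Q=\sum_{D,D'}|D|\,|D'|\left(\tfrac12+(-\alpha)^{c}\right).$$
The function in parentheses is nonnegative and satisfies the relation in (P) with equality. The reference markers keep the two families apart, so $Q$ is a martingale.

Initially $c\ge1$ for all pairs, so $Q\le3L^2/4$. If the five cells are ever empty, then $Q\ge\frac32(0.98L)^2$, which exceeds $1.9\cdot3L^2/4$.

Each part of $B$ contains $\lfloor H^2/5\rfloor$ disjoint groups of five cells. The product of their martingales $4Q/(3L^2)$ exceeds $e^H$ if the part becomes empty. That event is therefore rare. **End of proof.**

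To start the induction on scales, we must exclude that a long row of barriers forms early with nothing moving between them. The next argument uses only the fairness of the steps and the law of the collisions, together with the confinement by reference markers.

**Lemma 4.** *Let $B$ be a regular box of scale zero. If $y_1<\dots<y_H$ are barriers in $B$ at some time $t\le2T_0$, then at least $F/H^2$ levels have a further particle in $[y_1,y_H]$ at that time.*

**Proof:** Fix a deterministic set $Y=\{y_1<\dots<y_H\}\subset B$ and one level. Say that the level *contains* $Y$ if it has a particle at every point of $Y$. Say that it *matches* $Y$ if, in addition, it has no other particle in $[y_1,y_H]$. Put $j=2\log_2\Lambda+6$, so that $j=O(H^{1/3})$.

*Step 1: a large hole is hard to refill.* Suppose that, at a stopping time $\tau$, a lineage has $j$ points of $Y$ strictly inside it. We construct a nonnegative supermartingale $U$, with $U_\tau\le1/2$, such that $U\ge1$ whenever the level later contains $Y$.

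Take the rightmost of these $j$ points as origin, and start new lineages $(i,i+1)$ for $1\le i<\Lambda$. Give a lineage $(x,x')$ the factor $2-x/x'$. Freeze this factor at $1$ if the lineage dies, or at $2$ if $x$ reaches zero first. Let $\Pi^+$ be the product of the factors. It starts at $(\Lambda+1)/2\le\Lambda$.

A moving marker $z$ enters at most two unfrozen factors, $2-x/z$ and $2-z/x'$. Both are concave in $z$, and so is their product
$$4-2x/z-2z/x'+x/x' .$$
Thus $\Pi^+$ is a supermartingale. Define $\Pi^-$ symmetrically on the left.

If the $j$ points are later occupied, then at least $j/2$ of their particles carry markers that were on one and the same side at time $\tau$. The reference markers prevent these from having started farther than $\Lambda$ away. Between them lie at least $j/2-1$ living lineages, each with factor $2$. All factors are at least one, so
$$U=2^{1-j/2}(\Pi^++\Pi^-)$$
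has the required properties.

*Step 2: two gaps.* Call a gap $(y_i,y_{i+1})$ *wide* if none of the $j$ gaps on either side is more than twice as long. From a gap that is not wide we can move, by at most $j$ indices, to one more than twice as long. At most $\log_2\Lambda$ such moves are possible, and $j\log_2\Lambda=o(H)$. Hence there are wide gaps $V,V'$ with indices $H/3+o(H)$ and $2H/3+o(H)$. The number $r$ of points of $Y$ between them satisfies $2j+1\le r<H$.

For $V=(y_i,y_{i+1})$, define
$$w(x,x')=\frac{(x'-x)\,(x'-y_i)_+\,(y_{i+1}-x)_+}{|V|^3},$$
and define $w'$ likewise from $V'$. These weights are convex in each endpoint on $x\le x'$, and vanish unless the lineage meets the gap. Start lineages at time zero from the agents of $V$ and $V'$, and put
$$Q=\sum_{D,D'}w(D)\,w'(D')\,p_r(c).$$

Let $\tau$ be the first time that one of these lineages has $j$ points of $Y$ strictly inside. Before $\tau$, lineages $D,D'$ of positive weight cannot be adjacent, since together they would enclose at least $r-1\ge2j$ such points. Terms equal to zero cannot decrease. So (P) shows that $Q$ is a submartingale up to $\tau$.

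Up to $\tau$, every lineage meeting $V$ lies in $[y_{i-j},y_{i+j+1}]$. Since $V$ is wide, $\sum_Dw(D)\le(4j+1)(2j+1)^2$. The same holds for $w'$, and thus $Q\le H^3$.

If the level contains $Y$, the lineages meeting $V$ lie inside $V$, so their weights sum to at most one. The same holds for $V'$, and $c\ge r$ in every term of positive weight. Thus $Q\le\alpha$ by (2). If the level matches $Y$, then $c=r$ in these terms and $Q=0$.

Initially,
$$\sum_Dw(D)=\frac{(|V|+1)(|V|+2)}{6|V|^2}\ge\frac16,$$
and likewise for $w'$. Each $c$ is binomial with some number $\nu\ge r$ of trials and success probability $1-1/q$. If $\nu=r$, then $\mathbb E\,p_r(c)\ge1/q\ge\alpha/2$. If $\nu>r$, then $\mathbb P(c=r+1)\ge\mathbb P(c=r)/H$, so $\mathbb P(c\ne r)\ge1/(2H)$. In both cases $\mathbb E\,p_r(c)\ge\alpha/(4H)$, and hence
$$\mathbb E\,Q_0\ge\alpha/(144H).$$

*Step 3: all levels together.* Set $Z=1-Q/(2H^3)$ up to $\tau$, and $Z=Z_\tau-U_\tau+U$ afterwards. Since $Z_\tau\ge1/2\ge U_\tau$, this is a nonnegative supermartingale. It is at least $1-\alpha/(2H^3)$ when the level contains $Y$, and at least $1$ when the level matches $Y$.

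Different levels have no common jumps and are initially independent. Hence
$$\exp\!\Big(\frac{\alpha F}{288H^4}\Big)\prod_{f=1}^FZ^f$$
is a witness. If all levels contain $Y$ and fewer than $F/H^2$ fail to match it, this witness is at least
$$\exp\!\Big(\frac{\alpha F}{288H^4}-\frac{\alpha F}{H^5}\Big)\ge\Lambda_0^He^H,$$
by (3). Averaging over the at most $\Lambda_0^H$ choices of $Y$ shows that the failure of the conclusion is a rare event. **End of proof.**

## 5 Dissolution of barriers

Call a box *good* if it has the following three properties, and *bad* otherwise.

- **(G1)** At time $T$, every level has a particle in $B$.
- **(G2)** At each time in $[T,2T]$, some barrier-free subinterval of $B$ holds particles of at least $F/H^3$ levels.
- **(G3)** At time $T$, the box holds at most $n_0=F\Lambda_0$ particles in total.

**Lemma 5.** *A regular box of scale zero is good.*

**Proof:** Property (G3) is automatic, and Lemma 3 gives (G1). If $B$ has fewer than $H$ barriers at a given time, one of its $H$ parts has none, and Lemma 3 gives (G2). Otherwise apply Lemma 4 to $H$ consecutive barriers. One of the gaps between them holds particles of at least $F/H^3$ levels. **End of proof.**

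The *children* of a box of scale $k\ge1$ are the $7R$ boxes of scale $k-1$ contained in $B^3$. The box is *dissipative* if at least $m=F^{12}$ collisions occur in $B^2$ during $(T',T]$. The next statement is the core of the argument. It says that barriers in good surroundings either disappear or lose a great many particles.

**Lemma 6.** *A regular box of positive scale that has at most $H-2$ bad children and is not dissipative is good.*

**Proof:** Here $T'=\Lambda^2/H^{30}$ and $d=H\Lambda_{k-1}$. Every interval of $d$ bonds in $B^3$ contains a good child. Since $d\le L$, Lemma 3 applies. We shall show that
$$B^1\text{ contains no barrier during }[T/2,2T].\tag{7}$$

*Step 1: a favorable time.* Let $s$ be the first time in $[T',2T']$ at which both of the following hold:

1. At most $F/H^4$ levels are $\ell$-crowded.
2. No interval $[z-2a,z+2a]\subset B^2$ holds active particles of more than $F/2$ levels.

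Outside the times removed in Lemma 2, the first condition fails for a time at most $CH^5\ell\Lambda$. When the first holds and the second fails, at least $F^2/10$ ordered pairs of levels are in the situation of Lemma 2(b). This lasts at most $CHa\Lambda^2/\ell$. Both bounds are at most $C\Lambda^2/H^{31}$, so the stopping time $s$ exists.

*Step 2: recording steps.* In each construction below, we place finitely many markers at time $s$ and list them in a fixed order. The directions of their steps are written in words of length $\Lambda^2$, one word per marker. A jump that moves several of these markers is written only in the word of the first.

We stop if a marker makes $\Lambda^2$ steps. This is rare, with witness $\exp(\text{number of steps}-(e-1)(t-s))$.

A *completion* $\mathbf w$ is a family of full words extending what has been written. At time $s$, a uniform completion consists of independent simple random walks. By the reflection principle, each of them stays strictly below height $b$ with probability at least $b/(C\Lambda)$, for $1\le b\le\Lambda$.

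Let $G_t(\mathbf w)\ge0$ depend on the completion and on the history up to $t$, and change only at jumps in the window. Suppose that, given the direction of a jump, $G(\mathbf w)$ does not increase on average over the outcome of the collision, if there is one. Then the uniform average $\overline G_t$ over completions is a supermartingale. Indeed, a recorded step selects one of two equal halves of the completions by a fair coin.

*Step 3: no barrier appears away from the old ones.* Let $z$ be a multiple of $a$ such that $[z-2a,z+2a]\subset B^2$ has no barrier at time $s$. At least $F/2$ levels have no particle there. In each of them, place markers at $z\pm2a$.

Say that a completion *seals* such a level if its two words keep the markers out of $[z-a,z+a]$. This has probability at least $H^{-138}$, independently for different levels. Let $G=e^H$ if no level is sealed, and $G=0$ otherwise. Then $\overline G_s\le1$, and we name as rare the event that $\overline G$ reaches $e^H$.

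By regularity, some completion of the final record seals a level. That level has no particle between its markers, by (M). Hence $[z-a,z+a]$ has no barrier during $[s,2T]$.

*Step 4: enclosing an old barrier.* Let $z$ be a multiple of $a$ in $B^1$, endpoints included. Suppose that at time $s$ there is a barrier $y$ within distance $2a$ of $z$.

By (G2) for the children, each of $[y-d,y)$ and $(y,y+d]$ contains a barrier-free interval holding particles of at least $F/H^3$ levels. Let $y_-\le y$ be the first barrier to the right of the left interval. Let $y_+\ge y$ be the last barrier to the left of the right interval.

The left interval holds a particle of some level that is not $\ell$-crowded, so $[y_--\ell,y_-)$ is barrier-free. Any level with a particle in $[y_--\ell,y_-)$ is therefore $\ell$-crowded. Put $u=y_--\ell/2$.

Consider the levels that have a particle in the right interval and are not $\ell$-crowded. Divide them into an *even group* and an *odd group*, each of size at least $F/H^4$. For such a level $f$, let $x_f$ be its first particle to the right of $y_+$. This particle is active, so no other particle of its level lies within distance $\ell$. In particular, $x_f>y_++\ell$, and $(y_+,x_f+\ell]$ is barrier-free.

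Choose $v_f=x_f\pm\ell/2$ so that the number of particles of level $f$ in $(u,v_f)$ has the parity of its group. By Step 3, no barrier appears in $[y_++\ell/2,v_f]$ during $[s,2T]$. Thus all the intervals $(u,v_f)$ always contain the same barriers, namely those in
$$J=(u,\;y_++\ell/2)\supset[z-a,z+a].$$

In level $f$, place markers $X_1,X_2$ at $u\mp\ell/4$ and $X_3,X_4$ at $v_f\mp\ell/4$, listed in the order $X_1,X_4,X_2,X_3$. Let $c_f(t)$ be the number of particles of level $f$ strictly between $X_1$ and $X_4$. It is non-increasing by (M).

A completion *seals* $f$ if its words keep $X_1,X_2$ from reaching $u$, and $X_3,X_4$ from reaching $v_f$. This has probability at least $H^{-148}$. In a sealed level:

- We always have $X_1<u<v_f<X_4$.
- Up to and including the meeting of $X_2$ and $X_3$, all counted particles lie in $[X_2,X_3]\subset(u,v_f)$, and $c_f$ changes only by collisions between them.
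- From that meeting on, $c_f\le1$.

*Step 5: the levels cannot agree on a count.* Let $\mathcal N$ be the set of integers $n\ge1$ that lie in $[c_f(s)-2m,c_f(s)]$ for some $f$. Then $1\le|\mathcal N|\le3F^{13}$. Given a completion, let $\mathcal C_n$ be the set of sealed levels in the group whose parity is opposite to that of $n$. Put
$$G^{(n)}_t=\prod_{f\in\mathcal C_n}\frac{1-p_n(c_f(t))}{1-\alpha/2}.$$
For these levels $c_f(s)\ne n$, so $G^{(n)}_s\le1$ by (2). A collision of counted particles does not increase $1-p_n$ on average. Neither does a passage from $c_f=1$ to $c_f=0$.

If either group has fewer than $F/H^{153}$ sealed levels, set $G=e^{2H}$. Otherwise let $G$ be the average of $G^{(n)}$ over $\mathcal N$, stopped when it reaches $e^{2H}$. The mean number of sealed levels in each group is at least $F/H^{152}\ge H^3$. By Chernoff's bound, the first alternative has probability at most $2e^{-H^3/8}$. Thus $\overline G_s\le2$, and $\overline G/2$ is a witness by Step 2.

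We name as rare the event that this witness reaches $e^H$. By regularity, there is a completion of the final record for which $G$ never reaches $e^{2H}$. Fix it. Both groups then have at least $F/H^{153}$ sealed levels.

Lemma 2(a) holds for every level, so we may average it over the sealed levels of each group. The times at which more than a tenth of those in either group are $4d$-crowded have measure at most
$$CHd\Lambda+CH\Lambda^2/F\le CT/H .$$
Choose $t\in[2T',T/2]$ outside this set. Let $n$ be the number of barriers in $J$ at time $t$, or $n=1$ if there are none.

Suppose that no sealed level has $c_f(t)=0$. Then all sealed levels have $c_f(t)\ge n$. If $c_f(t)>n$, level $f$ has at least two particles in $(u,v_f)$ and one of them is active, so the level is $4d$-crowded. Hence at least nine tenths of the sealed levels in each group have $c_f(t)=n$.

The box is not dissipative, so these counts have fallen by at most $2m$ since time $s$. Thus $n\in\mathcal N$. By (2) and (3),
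$$G^{(n)}_t\ge(1-\alpha)^{|\mathcal C_n|/10}(1-\alpha/2)^{-|\mathcal C_n|}\ge e^{\alpha|\mathcal C_n|/4}\ge e^{H^2/4}>|\mathcal N|\,e^{2H}.$$
This contradicts the choice of the completion.

So some sealed level has $c_f(t)=0$. Its count remains zero, and $J$ has no barrier during $[t,2T]$. Together with Step 3, this proves (7).

*Step 6: the box is good.* Properties (G1) and (G2) follow from (7) and Lemma 3. By Lemma 2(a), each level has a time in $[T/2,T]$ at which it is not $\ell$-crowded. By (7), it then has at most $3\Lambda/\ell+1$ particles in $B^1$. Apply (M) to the reference markers placed at distance $\Lambda/2$ on either side of $B$. At time $T$, the box holds at most $4FH^{36}\le n_0$ particles, which is (G3). **End of proof.**

## 6 The monocultural phase

It remains to rule out a large hierarchy of bad boxes. We use a contour count in the manner of Peierls (1936), extended across scales. The Lyapunov property of Klemm et al. (2002), in its local form (M), is essential here. Particles are never created, so few boxes of the hierarchy can be dissipative.

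**Proof of the Theorem:** The *closure* of a set of boxes of one scale is obtained by repeatedly adding any irregular box adjacent to a box already chosen. By Lemma 1, the closure of a finite set is almost surely finite.

Fix a box $B_*$ of scale $K$. Let $\mathcal S_K$ be the closure of $\{B_*\}$. For $k=K,\dots,1$, let $\mathcal S_{k-1}$ be the closure of the set of bad children of members of $\mathcal S_k$. Write $\mathcal S$ for the union of these sets and $n=|\mathcal S|$. Let $W_k$ be the number of particles in the boxes of $\mathcal S_k$ at time $T_k$, and let $e_k$ be the number of dissipative boxes in $\mathcal S_k$.

For $k\ge1$, consider a connected component of $\bigcup_{B\in\mathcal S_k}B^3$. The outer neighbors of its extreme members are regular, and the endpoints of the component carry reference markers of these neighbors. During $[T_{k-1},T_k]$, those markers enclose every $B^2$ belonging to the component. Each bond lies in at most five sets $B^2$, and each good child holds at most $n_0$ particles at time $T_{k-1}$. So (M) gives
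$$W_k+\tfrac m5\,e_k\le W_{k-1}+7Rn_0|\mathcal S_k| .$$
Also $W_0\le n_0|\mathcal S_0|$. Summing over $k$,
$$W_K+\tfrac m5\sum_{k=1}^Ke_k\le7Rn_0\,n.\tag{8}$$

Since $m=F^{12}$ and $n_0\le2F^{11}$, at most $n/8$ members of $\mathcal S$ are dissipative. Each box is a child of seven boxes, so at most $7n/(H-1)\le n/8$ members have $H-1$ or more bad children. Every member other than $B_*$ is bad or irregular. If $n\ge2$, Lemmas 5 and 6 therefore show that at least $3n/4-1\ge n/4$ members are irregular.

Classify the boxes $[i\Lambda_k,(i+1)\Lambda_k)$ by $k$ modulo $2$ and $i$ modulo $10$. Within a class, the windows are disjoint. Thus $\mathcal S$ contains at least $n/80$ irregular boxes with disjoint windows.

The set $\mathcal S$ is connected in the graph that joins each box to its two neighbors and to its children. Degrees in this graph are at most $8R$, so there are at most $(8R)^{2n}$ connected sets of size $n$ containing $B_*$. Each has $2^n$ subsets. By Lemma 1,
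$$\mathbb P(|\mathcal S|=n)\le(8R)^{2n}\,2^n\,e^{-nH/160}\le4^{-n}\qquad(n\ge2).$$

In particular $\mathbb E|\mathcal S|\le2$, and (8) gives $F\Lambda_K\,\rho(T_K)\le14Rn_0$. If $|\mathcal S|=1$, then $B_*$ has no bad child and is not dissipative, so it is good whenever it is regular. Hence $B_*$ is good with probability at least $1/2$. Using (G1), we arrive at
$$\frac1{2\Lambda_K}\le\rho(T_K)\le\frac{14R\Lambda_0}{\Lambda_K}\qquad(K\ge0).$$
Now $\Lambda_K=H^4\sqrt{T_K}$, $T_{K+1}=R^2T_K$, and $\rho$ is non-increasing. This yields (1) for $t\ge T_0$. For $1\le t<T_0$, it follows from $1/(2\Lambda_0)\le\rho(t)\le1$. In particular, the system clusters.

Suppose that, with positive probability, some feature of a given agent is eventually constant. By symmetry, each trait is its final value with positive probability. The process is a translation-invariant function of independent variables, so it is ergodic under spatial shifts. Almost surely, then, two agents settle on different traits in that feature. Some fixed pair does so with positive probability, which contradicts clustering.

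Finally, couple the open chain of $N$ agents to the infinite chain, using the same initial traits, clocks and random choices. Discrepancies spread inward from each end at rate at most one. At time $t$, the open chain therefore has on average at most $N\rho(t)+C(t+1)$ particles in its first level. This number never increases, and in the absorbing state it equals the number of barriers. Taking $t=N^{2/3}$ gives the last assertion. **End of proof.**

## 7 Conclusions and Outlook

The Lyapunov potential of the one-dimensional Axelrod model approaches its global minimum, without external noise, when $F$ is large and $3\le q\le F/(\log F)^{500}$. It does so with the exponent $1/2$ reported by Klemm et al. (2002). For $q\ge1.77F$, the theorem of Lanchier and Scarlatos (2013) shows that the potential stays bounded away from zero. Every change of behavior thus occurs in the range
$$\frac{F}{(\log F)^{500}}\le q\le1.77\,F,$$
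so the transition lies at $q=F^{1+o(1)}$.

The result is asymptotic. We have not optimized the exponent $500$, and $F_0$ is far beyond the values accessible to simulation. Cases such as $F=4$, $q=3$ remain open, as does the existence of a single sharp threshold. For finite chains we have shown that the density of barriers vanishes, but not that one culture occupies a positive fraction of the agents.

The logarithmic loss comes from the need to beat powers of $F$, which arise because particles sharing a bond slow each other down. A finer treatment of this regime might prove clustering for $q\le F/C$. Extending the result to higher dimensions or to other networks would need a different idea, since both the particle description and the ordering of the markers are specific to one dimension.
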